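\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\cost}{cost}

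\title{Spectral concentration for random graphs with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the adjacency matrix $A$ of a uniformly random simple graph with prescribed degrees. We make no assumption on the degree sequence. We show that, with high probability, $\|A-\E A\|$ is at most a constant times the square root of the largest degree. This extends to every degree sequence the bounds of Kahn--Szemer\'edi, Cook--Goldstein--Johnson and Tikhomirov--Youssef for regular graphs. We also prove a finer estimate, in which each vertex is charged only with its own degree. It shows that the normalized adjacency matrix concentrates at the rate $\delta^{-1/2}$, where $\delta$ is the smallest degree. The proof combines a degree ordering, as in work of Buc--d'Alch\'e and Knowles, and a pruning procedure with a Bernstein inequality valid for all degree sequences, which we obtain by counting Eulerian orientations.
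\end{abstract}

\section{Introduction}

\subsection{Overview}
Let $G$ be drawn uniformly from the simple graphs on $[N]=\{1,\dots,N\}$ with a given degree sequence, and let $A$ be its adjacency matrix. We ask how far $A$ is from its mean in operator norm. This one number controls the fluctuations of all eigenvalues of $A$, and of the number of edges between any two sets of vertices. If the largest degree is $\Delta$, the natural guess is
\begin{equation}\label{eq:guess}
\|A-\E A\|=O(\sqrt\Delta)\,.
\end{equation}

For $d$-regular graphs, \eqref{eq:guess} is the order-of-magnitude form of the conjectures of Alon and of Vu \cite{Vu} on the second eigenvalue. It was proved by Kahn and Szemer\'edi \cite{FKS} for fixed $d$, by Broder, Frieze, Suen and Upfal \cite{BFSU} for $d=o(N^{1/2})$, by Cook, Goldstein and Johnson \cite{CGJ} for $d=O(N^{2/3})$, and by Tikhomirov and Youssef \cite{TY} in the remaining range. Sharp constants and edge fluctuations have been obtained in \cite{Fri,BHKY,Sar,He,HMY}.

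Much less is known for irregular graphs. Bounds of the type \eqref{eq:guess} are available for sparse sequences whose degrees are all comparable \cite{BFSU,DGHH}, and for biregular bipartite graphs in a range of degrees \cite{Zhu}. For dense sequences satisfying a nondegeneracy condition, \cite{CDS,BH} prove concentration of edge counts on a much coarser scale. There is a satisfactory theory when the edges are independent and only the expected degrees are prescribed \cite{CLV,LLV,LvHY,BBK}. It cannot simply be transferred by conditioning, since already for $d$-regular graphs with $1\ll d\le N/2$ the degree constraints have probability $\ee^{-\Theta(N\log d)}$. For a general degree sequence, the pairing model is rarely simple, and neither the number of graphs nor the probability of a single edge is known asymptotically. Few results therefore hold without restrictions on the degrees; the criterion for a giant component in \cite{JPRR} is a notable one. To our knowledge, \eqref{eq:guess} has remained open in this generality.

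The main result of this paper is that \eqref{eq:guess} holds for every degree sequence, with a universal constant. The graph may be sparse or dense, or both in different parts, and its degrees may be spread over any number of scales.

Our use of the degree order comes from the work of Buc--d'Alch\'e and Knowles \cite{BK} on semilocalization in sparse graphs with independent edges. They order the vertices by degree and prune the \emph{down-up paths}, that is, the pairs of edges with a common lower endpoint. This separates a forest, which is governed by the degrees, from a remainder, which they estimate by comparison with a random tree with independent edges. We make a similar separation, though we use none of their estimates. Our pruning is tuned to a test vector, and this avoids any logarithmic loss. It removes a union of forests and leaves a core in which every edge lies on a down-up path. The core is controlled by a comparison with independent edges, which in our model is a consequence of the degree order itself (Lemma \ref{lem:domination}).

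As in \cite{FKS}, only the large terms of a bilinear form can be treated by counting edges. The small terms require cancellation, and here we need an ingredient that has no counterpart in \cite{BK}. We show that the difference of two independent copies of $G$ is, conditionally, a uniform Eulerian orientation of an auxiliary graph. Two-sided estimates for the number of such orientations then give a Bernstein inequality for every degree sequence (Proposition \ref{prop:bernstein}).

\paragraph{Conventions and notations.}
The letters $C,C_0,C_1,\dots$ denote universal constants, and $C$ may change from line to line. We identify a graph with its edge set, and write $x\sim y$ if $\{x,y\}\in G$. The symbol $\|\cdot\|$ stands for the Euclidean norm of a vector and the operator norm of a matrix. The eigenvalues of a symmetric matrix are $\lambda_1\ge\dots\ge\lambda_N$. A power of two is an element of $2^{\Z}=\{2^k:k\in\Z\}$.

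\subsection{Model}
Let $d_1\ge d_2\ge\dots\ge d_N\ge1$ be the degree sequence of some simple graph on $[N]$, and let $G$ be uniform among all simple graphs with these degrees. Nothing else is assumed. For a pair $y<x$ we call $y$ the \emph{upper} and $x$ the \emph{lower} endpoint, so that $d_y\ge d_x$. We write
\[
X=A-\E A\,,\qquad p_{xy}=\P(x\sim y)\,,\qquad D=\operatorname{diag}(d_1,\dots,d_N)\,,
\]
and
\[
\Delta=d_1\,,\qquad \delta=d_N\,,\qquad M=d_1+\dots+d_N\,,\qquad J=d_1+\dots+d_\Delta\,.
\]

\subsection{Spectral concentration}

\begin{theorem}[Spectral concentration]\label{thm:main}
We have $\E\|X\|\le C\sqrt\Delta$. Moreover, for every $\nu>0$ there is a constant $C_\nu$, depending only on $\nu$, such that
\[
\P\bigl(\|X\|>C_\nu\sqrt\Delta\bigr)\le C_\nu N^{-\nu}\,.
\]
\end{theorem}

If a few degrees are much larger than the others, Theorem \ref{thm:main} says little about most of the graph. The next result is adapted to all scales at once.

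\begin{theorem}[Relative bound]\label{thm:relative}
Let $r\ge2$ and $K\ge1$. With probability at least $1-r^{-K}$,
\begin{equation}\label{eq:relative}
|\langle\bu,X\bu\rangle|\le CK\,\|\bu\|\,\|(D+r)^{1/2}\bu\|\qquad\text{for all }\bu\in\R^N\,.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $K\ge1$.
\begin{enumerate}[label=(\roman*)]
\item With probability at least $1-2^{-K}$, for all $k\in[N]$ we have $\lambda_k(\pm X)\le CK\sqrt{d_k}$.
\item With probability at least $1-(\delta\vee2)^{-K}$ we have $\|D^{-1/2}XD^{-1/2}\|\le CK/\sqrt\delta$.
\item Suppose that $M\ge8J$. On the event in (ii), every eigenvalue $\lambda_k$, $k\ge2$, of $D^{-1/2}AD^{-1/2}$ satisfies
\[
|\lambda_k|\le\frac{CK}{\sqrt\delta}+\frac{8J}{M}\,.
\]
\end{enumerate}
\end{corollary}

We illustrate these statements with two examples.

\begin{example}[Few distinct degrees]
Suppose that the degrees take $s$ distinct values. For $x\ne y$, the probability $p_{xy}$ depends only on $(d_x,d_y)$. Hence $\E A$ differs from a matrix of rank at most $s$ by a diagonal matrix of norm at most $1$. By Theorem \ref{thm:main}, with high probability all but $s$ eigenvalues of $A$ are $O(\sqrt\Delta)$, whatever the values and their multiplicities. The case $s=1$ is the bound for regular graphs, in the whole range of $d$.
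\end{example}

\begin{example}[Power law]
Let $d_x$ be of order $\delta(N/x)^{1/\alpha}$ with $\alpha>1$ fixed, and suppose that $\Delta=o(N)$. This includes degrees of infinite variance. Then $J/M$ is of order $(\Delta/N)^{1-1/\alpha}=o(1)$. By Corollary \ref{cor:main}(iii), the nontrivial eigenvalues of the random walk on $G$ are $O(K\delta^{-1/2})+o(1)$ with probability at least $1-(\delta\vee2)^{-K}$. The minimal degree does not have to grow with $N$.
\end{example}

\begin{remark}[Optimality]
If $M\ge6\Delta^2$, Lemma \ref{lem:switching} below gives $p_{xy}\le1/2$. The first row of $X$ then shows that $\|X\|\ge\sqrt\Delta/2$, so the order in Theorem \ref{thm:main} cannot be improved.

The failure probability in Theorem \ref{thm:relative} need not tend to zero with $N$. Take one vertex of degree $N-1$, $2k$ vertices of degree $k+1$, and all others of degree $1$. With a probability depending only on $k$, the $2k$ vertices span a complete bipartite graph. In that case \eqref{eq:relative} fails if $k$ is large in terms of $K$ and $r$.

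We do not obtain sharp constants, and we do not compute $\E A$ for a general degree sequence.
\end{remark}

\subsection{The degrees and the edge probabilities}
We end the introduction with a classical switching estimate, which goes back to McKay \cite{McK}; the parameter $J$ is from \cite{GO}. It is not needed for Theorem \ref{thm:relative}.

\begin{lemma}\label{lem:switching}
Let $F$ be a set of pairs with $\P(F\subset G)>0$ and $4J+2|F|<M$, and let $\{x,y\}\notin F$. Then
\[
\P(x\sim y\mid F\subset G)\le\frac{d_xd_y}{M-4J-2|F|}\,.
\]
\end{lemma}

\begin{proof}
Take a graph containing $F$ and $\{x,y\}$. Choose an ordered pair $(z,w)$ forming an edge outside $F$, with neither $z$ nor $w$ adjacent to $x$ or $y$. The degrees in any neighbourhood sum to at most $J$, so there are at least $M-4J-2|F|$ choices. Replace $\{x,y\},\{z,w\}$ by $\{x,z\},\{y,w\}$. The new graph is simple, has the same degrees and contains $F$. Each graph arises in this way at most $d_xd_y$ times.
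\end{proof}

\section{Concentration of linear statistics}\label{sec:bernstein}

In this section we prove that the edges of $G$ obey Bernstein's inequality, up to a constant factor per vertex involved. A loss of this size is harmless in a union bound over test vectors.

\begin{proposition}\label{prop:bernstein}
Let $S\subset[N]$. Let $c_e\in[-1,1]$ be indexed by the unordered pairs $e$, with $c_e=0$ unless $e\subset S$. Then
\[
\E\exp\Bigl(\sum_ec_eX_e\Bigr)\le\exp\Bigl(C|S|+2\sum_ec_e^2p_e\Bigr)\,.
\]
\end{proposition}

We deduce this from a statement about orientations. Let $\Gamma$ be a finite loopless multigraph with a reference direction on each edge, so that an orientation is a vector $\eps\in\{\pm1\}^\Gamma$. An orientation is \emph{Eulerian} if the net outflow at every vertex is zero. One exists if and only if all degrees are even.

\begin{lemma}\label{lem:euler}
Let $\Gamma$ have even degrees, and let $\eps$ be a uniform Eulerian orientation of $\Gamma$. Let $S$ be a set of vertices, and let $c_e\in[-1,1]$ vanish unless both ends of $e$ are in $S$. Then
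\[
\E\exp\Bigl(\sum_{e\in\Gamma}c_e\eps_e\Bigr)\le\exp\Bigl(C|S|+\frac12\sum_{e\in\Gamma}c_e^2\Bigr)\,.
\]
\end{lemma}

The proof of Lemma \ref{lem:euler} is given in Section \ref{sec:counting}.

\subsection{Reduction to Eulerian orientations}
Symmetric differences of graphs with equal degrees are a standard tool in the analysis of switch chains \cite{KTV}. Here we use one for symmetrization.

\begin{proof}[Proof of Proposition \ref{prop:bernstein}]
Let $G'$ be an independent copy of $G$, with adjacency matrix $A'$. Condition on $G\cap G'$ and on the symmetric difference $H=G\triangle G'$, whose degrees are even. For $e\in H$ put $\eps_e=A_e-A_e'$. Then $\eps$ is uniform among the signings of $H$ that sum to zero at every vertex.

Let $O$ be a uniform Eulerian orientation of $H$, conditionally independent of $\eps$. Let $O'$ be obtained from $O$ by reversing the edges with $\eps_e=-1$. Write $\sigma_x^+$ for the sum of $\eps_e$ over the edges leaving $x$ in $O'$, and $\sigma_x^-$ for the sum over those entering $x$. The sum of $\eps$ at $x$ is $\sigma_x^++\sigma_x^-$, and the net outflow of $O$ at $x$ is $\sigma_x^+-\sigma_x^-$. Since $(\eps,O)\mapsto(\eps,O')$ is a bijection, $(\eps,O')$ is uniform among all pairs with $\sigma^+=\sigma^-=0$.

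Now condition also on $O'$. Define a graph $\Gamma$ on $[N]\times\{+,-\}$ by turning each edge $x\to y$ of $O'$ into an edge with reference direction $(x,+)\to(y,-)$. The condition $\sigma^+=\sigma^-=0$ says exactly that $\eps$ is an Eulerian orientation of $\Gamma$. Thus $\eps$ is a uniform one. We apply Lemma \ref{lem:euler} to $S\times\{+,-\}$ and use $\ind_{e\in H}\le A_e+A_e'$, to get
\[
\E\exp\Bigl(\sum_ec_e(A_e-A'_e)\Bigr)\le\ee^{C|S|}\,\E\exp\Bigl(\frac12\sum_ec_e^2(A_e+A_e')\Bigr)\,.
\]
Set $\psi(c)=\log\E\exp(\sum_ec_eA_e)$. By Jensen's inequality, $\psi(-c)\ge-\sum_ec_ep_e$. Hence
\begin{equation}\label{eq:psi}
\psi(c)-\sum_ec_ep_e\le C|S|+2\psi(c^2/2)\,.
\end{equation}
Apply \eqref{eq:psi} to $a=c^2/2$, whose entries lie in $[0,1/2]$. The function $\psi$ is increasing and convex with $\psi(0)=0$, so $\psi(a^2/2)\le\psi(a/4)\le\psi(a)/4$. It follows that $\psi(a)\le2C|S|+\sum_ec_e^2p_e$. Inserting this into \eqref{eq:psi} concludes the proof.
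\end{proof}

\subsection{Counting Eulerian orientations}\label{sec:counting}
For $c\in[-1,1]^\Gamma$, let $\P_c$ be the law under which the $\eps_e$ are independent with means $\tanh c_e$.

\begin{lemma}\label{lem:count}
Let $\Gamma$ be connected, with even degrees, $m\ge2$ vertices and $t$ spanning trees. Then, for all $c\in[-1,1]^\Gamma$,
\[
\P_0(\eps\text{ is Eulerian})\ge\ee^{-Cm}t^{-1/2}\,,\qquad\P_c(\eps\text{ is Eulerian})\le\ee^{Cm}t^{-1/2}\,.
\]
\end{lemma}

For $c=0$, an upper bound of this form is due to Isaev, McKay and Zhang \cite{IMZ}. The squaring identity \eqref{eq:square} below follows the method of Csikv\'ari and Imolay \cite{CI}.

\begin{proof}
Let $\partial$ be the incidence matrix of $\Gamma$ with the row of one vertex removed, and let $\partial_e\in\Z^{m-1}$ be its columns. Then $\eps$ is Eulerian if and only if $Y:=\partial\eps=0$. We use two standard facts: $\det(\partial\partial^*)=t$, and the columns indexed by any spanning tree form a basis of $\Z^{m-1}$.

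\emph{Lower bound.} For $F\subset\Gamma$, let $n_F(b)$ be the number of orientations of $F$ with vector of net outflows $b$. We claim that $n_F(b)\le n_F(0)$ whenever $F$ has even degrees. This is clear for $F=\emptyset$, and we use induction on $|F|$. Consider two orientations of $F$ with outflow $b$, and let $F'$ be the set where they differ. The first orientation has outflow $0$ on $F'$ and outflow $b$ on $F\setminus F'$. Conversely, such data determine the pair. Hence
\begin{equation}\label{eq:square}
n_F(b)^2-n_F(b)=\sum_{\emptyset\ne F'\subset F}n_{F'}(0)\,n_{F\setminus F'}(b)\,.
\end{equation}
If $n_{F'}(0)\neq0$, then $F\setminus F'$ has even degrees. By induction, the right-hand side is therefore largest at $b=0$. Since $n_F(0)\ge1$, the claim follows.

So $0$ is a most likely value of $Y$ under $\P_0$. Hence $\P_0(Y=0)\ge\ee^{-\mathrm H(Y)}$, where $\mathrm H$ is the Shannon entropy. Fix a spanning tree $\mathcal T$ and set $W=\sum_{e\in\mathcal T}\xi_e\partial_e$, with the $\xi_e$ uniform on $[-1/2,1/2)$ and independent of each other and of $\eps$. As $W$ is uniform on a fundamental domain of $\Z^{m-1}$, the differential entropy of $Y+W$ equals $\mathrm H(Y)$. The covariance of $Y+W$ is at most $2\partial\partial^*$. The Gaussian law maximizes entropy for a given covariance, so $\mathrm H(Y)\le Cm+\frac12\log t$.

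\emph{Upper bound.} Let $\theta$ be uniform on $(\R/2\pi\Z)^{m-1}$ and put $\theta_e=\langle\theta,\partial_e\rangle$. We have
\[
|\E_c\,\ee^{\mathrm i\theta_e\eps_e}|^2=1-\frac{\sin^2\theta_e}{\cosh^2c_e}\le f(\theta_e)^2\,,\qquad f(s):=\exp\bigl(-\tfrac15\sin^2s\bigr)\,.
\]
Fourier inversion gives $\P_c(Y=0)\le\E_\theta\prod_ef(\theta_e)$. Let $\rho_e>0$ be the fraction of spanning trees that contain $e$, so that $\sum_e\rho_e=m-1$. Then
\[
\prod_{e\in\Gamma}f(\theta_e)=\prod_{\mathcal T}\Bigl(\prod_{e\in\mathcal T}f(\theta_e)^{1/\rho_e}\Bigr)^{1/t}\,.
\]
For each spanning tree $\mathcal T$, the angles $(\theta_e)_{e\in\mathcal T}$ are independent and uniform. Also $\E_\theta f(\theta_e)^{1/\rho_e}\le C\sqrt{\rho_e}$. By H\"older's inequality,
\[
\P_c(Y=0)\le\prod_e(C\sqrt{\rho_e})^{\rho_e}\le\exp\Bigl(Cm-\frac12\sum_e\rho_e\log\frac1{\rho_e}\Bigr)\,.
\]
Finally, $\log t$ is the entropy of a uniform spanning tree, which is at most the sum of the entropies of its edge indicators. Since $(1-\rho)\log\frac1{1-\rho}\le\rho$, we get $\log t\le\sum_e\rho_e\log(1/\rho_e)+m$.
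\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:euler}]
We first remove the vertices outside $S$ by splitting them off, as in \cite{Sch}. At each such vertex, match the incoming edges to the outgoing ones uniformly at random. Every Eulerian orientation is compatible with the same number of systems of matchings. So, given the matchings as sets of unordered pairs, $\eps$ is uniform among the compatible Eulerian orientations.

The matchings decompose the edges that meet the complement of $S$ into trails. Each trail either is closed and avoids $S$, or meets $S$ exactly at its two ends. A compatible Eulerian orientation consists of a direction for each trail and for each edge inside $S$, such that the vertices of $S$ have zero outflow. Discard the trails that are closed or have equal ends, since their directions are unconstrained. Replace each other trail by one edge $e$ with $c_e=0$. We obtain a uniform Eulerian orientation of a loopless multigraph on $S$.

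Its components are oriented independently, so we may assume that it is connected, with $m\ge2$ vertices. Then, by Lemma \ref{lem:count},
\[
\E\exp\Bigl(\sum_ec_e\eps_e\Bigr)=\frac{\P_c(\eps\text{ is Eulerian})}{\P_0(\eps\text{ is Eulerian})}\prod_e\cosh c_e\le\exp\Bigl(Cm+\frac12\sum_ec_e^2\Bigr)\,.\qedhere
\]
\end{proof}

\section{Pruning the graph}\label{sec:pruning}

Proposition \ref{prop:bernstein} handles only bounded coefficients. In this section we control the edges on which a test vector is too large for it to apply. The outcome is Proposition \ref{prop:critical}.

We divide the vertices into blocks according to their rank:
\[
I_0=\{1\}\,,\qquad I_j=\{2^{j-1}+1,\dots,2^j\}\cap[N]\quad(1\le j\le j_*)\,,\qquad j_*=\lceil\log_2N\rceil\,.
\]
Throughout the section, we fix the following data.
\begin{itemize}
\item A number $K\ge1$, and $r=2^{j_0}$ with an integer $j_0\ge2$.
\item A partition $[N]=L\sqcup U$ such that each pair $\{2i-1,2i\}\subset[N]$ has exactly one element in $L$.
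\item A set $\cJ$ consisting either of all even or of all odd $j$ with $j_0<j\le j_*$.
\end{itemize}
We consider the pairs with lower endpoint in $L$ and upper endpoint in $U$:
\[
\cP_j=\{(x,y):x\in L\cap I_j,\ y\in U,\ y<x\}\,,\qquad\cP=\bigcup_{j\in\cJ}\cP_j\,.
\]
For $y\in U$ and $j\in\cJ$, let $D_{yj}$ be the number of neighbours of $y$ in $L\cap(I_{j-1}\cup I_j)$, and let $\mu_{yj}=\E D_{yj}$. These sets are disjoint for different $j\in\cJ$, so
\begin{equation}\label{eq:local}
\sum_{j\in\cJ}D_{yj}\le d_y\,,\qquad\sum_{j\in\cJ}\mu_{yj}\le d_y\,.
\end{equation}
Let $\cD$ be the $\sigma$-algebra generated by all the $D_{yj}$. For $(x,y)\in\cP_j$ we set
\[
q_{xy}=8\cdot2^{-j}D_{yj}\,.
\]

\subsection{Comparison with independent edges}
A vertex of larger degree is at least as likely to be a neighbour of $y$ as one of smaller degree. Since $y$ has few neighbours to distribute, every edge to a vertex far down the order is unlikely. The next lemma makes this precise. Its proof redistributes the neighbours of two vertices, a move familiar from \cite{Ver,Coo}.

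\begin{lemma}\label{lem:domination}
For every $F\subset\cP$ we have $\P(F\subset G\mid\cD)\le\prod_{e\in F}q_e$. Consequently,
\begin{equation}\label{eq:pbound}
p_{xy}\le8\cdot2^{-j}\mu_{yj}\qquad\text{for }(x,y)\in\cP_j,\ j\in\cJ\,,
\end{equation}
and for all $\theta_e\ge0$ and $\mathcal Q\subset\cP$,
\begin{equation}\label{eq:laplace}
\E\Bigl[\exp\Bigl(\sum_{e\in\mathcal Q}\theta_eA_e\Bigr)\Bigm|\cD\Bigr]\le\exp\Bigl(\sum_{e\in\mathcal Q}\ee^{\theta_e}q_e\Bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $j\in\cJ$ and $(x,y)\in\cP_j\setminus F$. Condition on the values of all the variables generating $\cD$, and on $F\subset G$. By induction on $|F|$, it is enough to show that $x\sim y$ now has probability at most $q_{xy}$.

Let $x'\in L\cap I_{j-1}$. Then $d_{x'}\ge d_x$. Since $j-1\notin\cJ$ and $x'\notin U$, no pair of $F$ contains $x'$. Let $Z$ be the set of vertices $z\ne x,x'$ that are adjacent to exactly one of $x,x'$ and satisfy $(x,z)\notin F$. Say that $a$ of them are adjacent to $x$ and $a'$ to $x'$. Every $z\neq x,x'$ adjacent to $x'$ but not to $x$ belongs to $Z$, so $a\le a'$.

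Condition further on $Z$, and on all entries of $A$ except those between $\{x,x'\}$ and $Z$. Giving any $a$ vertices of $Z$ to $x$ and the others to $x'$ preserves the degrees, the set $Z$ and the event $F\subset G$. It also preserves every variable generating $\cD$, because $x$ and $x'$ both lie in $L\cap(I_{j-1}\cup I_j)$. So all these assignments are equally likely. If $y\in Z$, then $x'\sim y$ is at least as likely as $x\sim y$. If $y\notin Z$, the two events coincide.

There are $2^{j-3}$ choices of $x'$, and at most $D_{yj}$ of them are adjacent to $y$. Averaging over $x'$ proves the first claim. Taking $|F|=1$ gives \eqref{eq:pbound}, and expanding $\prod_e(1+(\ee^{\theta_e}-1)A_e)$ gives \eqref{eq:laplace}.
\end{proof}

\subsection{The pruning procedure}
A \emph{profile} is a vector $\omega\in(2^{\Z})^N$. It plays the role of the squared entries of a test vector. We write $|\omega|=\sum_z\omega_z$, and we define the \emph{value} of $(x,y)\in\cP$ to be
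\[
a_{xy}=\sqrt{\omega_x\omega_y/d_y}\,.
\]

To each block we assign a budget $b_j$ and a threshold $\tau_j$. For $0\le j\le j_*$, let $\beta_j$ be the smallest power of two that is at least
\[
\sum_{z\in I_j}\omega_z+\ind_{j\in\cJ}\sum_{y\in U}(D_{yj}+\mu_{yj})\frac{\omega_y}{d_y}\,.
\]
Then set
\[
b_j=\max_i2^{-|i-j|}\beta_i\,,\qquad\tau_j=2^{-j}b_j\,.
\]
These numbers are powers of two. By construction and by \eqref{eq:local}, they satisfy
\begin{gather}
\sum_{z\in I_j}\omega_z\le b_j\,,\qquad\sum_{y\in U}(D_{yj}+\mu_{yj})\frac{\omega_y}{d_y}\le b_j\quad(j\in\cJ)\,,\label{eq:budget1}\\
b_i\le2^{|i-j|}b_j\,,\qquad\sum_jb_j\le18|\omega|\,.\label{eq:budget2}
\end{gather}
In particular, $\tau_j$ is nonincreasing in $j$.

A pair $(x,y)\in\cP_j$, $j\in\cJ$, is a \emph{critical edge} if $x\sim y$ and
\[
\tau_j<a_{xy}<\omega_x\wedge\omega_y\,.
\]

\begin{proposition}\label{prop:critical}
With probability at least $1-\ee^2r^{-K}$, every profile $\omega$ satisfies
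\[
\sum_{(x,y)\ \mathrm{critical}}a_{xy}\le CK|\omega|\,.
\]
\end{proposition}

We prove this by pruning the critical edges, one level of values at a time.

\begin{definition}[Pruning procedure]\label{def:pruning}
Put $\kappa=21(K+2)$. For $h\in2^{\Z}$, let $G_h$ be the graph formed by the critical edges with $h/2<a_{xy}\le h$. Each endpoint $z$ of such an edge has $\omega_z\ge h$, so
\[
k_z=\log_2(\omega_z/h)
\]
is a nonnegative integer. As long as some vertex $z$ has positive degree less than $\kappa(k_z+1)$ in the current graph, delete all edges at $z$. The remaining graph $F_h$ is the \emph{core} at level $h$.
\end{definition}

The deleted edges can be split into forests, with each vertex $z$ having fewer than $\kappa(k_z+1)$ parents in total. In the core, each lower endpoint has at least $\kappa$ upper neighbours, so every edge lies on a down-up path. The deleted edges are bounded deterministically, while the cores need a probabilistic estimate.

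\begin{lemma}\label{lem:core}
With probability at least $1-\ee^2r^{-K}$, every profile $\omega$ satisfies $\sum_hh|F_h|\le CK|\omega|$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:critical}]
Charge each deleted edge to the vertex $z$ that caused its deletion. At level $h=2^{-k}\omega_z$, the vertex $z$ is charged with at most $\kappa(k+1)$ edges, each of value at most $h$. The total value of the deleted edges is therefore at most
\[
\sum_z\sum_{k\ge0}\kappa(k+1)2^{-k}\omega_z=4\kappa|\omega|\,.
\]
The edges of the cores are covered by Lemma \ref{lem:core}.
\end{proof}

\subsection{Estimate of the cores}
The idea is that a vertex of the core has enough edges to pay for its own entropy. The core can then be no larger than a first moment computation predicts.

\begin{proof}[Proof of Lemma \ref{lem:core}]
We first define an event that does not refer to $\omega$. Call the elements of $L\cap\bigcup_{j\in\cJ}I_j$ \emph{rows}. A \emph{labelled set} is a set $V\subset[N]$ containing at least one row, together with integers $k_z\ge0$ for all $z\in V$ and $\ell_x\ge1$ for all rows $x\in V$. With $s_i=|V\cap I_i|$, define
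\[
\ent(V)=\sum_{i:\,s_i>0}s_i\log\frac{\ee\,2^i}{s_i}\,,\qquad\cost(V)=\ent(V)+\sum_{z\in V}(k_z+1)+\sum_{\text{rows }x\in V}\ell_x\,,
\]
and
\[
\cP(V)=\bigl\{(x,y)\in\cP:x,y\in V,\ \tfrac14<2^{k_x+k_y}/d_y\le1\bigr\}\,.
\]
The function $s\mapsto s\log(\ee\,2^i/s)$ increases on $[1,2^i]$ and $V$ contains a row, so $\cost(V)\ge\log r$. We sum first over the labels, which contribute a factor at most $1$, and then use $\binom ns\le(\ee n/s)^s$. This gives
\[
\sum_{\text{labelled }V}\ee^{-2\cost(V)}\le\prod_i\Bigl(1+\sum_{s=1}^{2^i}\Bigl(\frac s{\ee\,2^i}\Bigr)^s\Bigr)\le\prod_i(1+2^{-i})\le\ee^2\,.
\]
Apply \eqref{eq:laplace} with $\theta_{xy}=\ell_x\log2$, followed by Markov's inequality and a union bound. We find that, with probability at least $1-\ee^2r^{-K}$, every labelled set satisfies
\begin{equation}\label{eq:labelled}
\log2\sum_{(x,y)\in\cP(V)}\ell_xA_{xy}\le\sum_{(x,y)\in\cP(V)}2^{\ell_x}q_{xy}+(K+2)\cost(V)\,.
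\end{equation}
From now on we work on this event.

Fix a profile and a level $h$ with $F_h\ne\emptyset$. Let $V_h$ be the set of endpoints of edges of $F_h$. We label it with the $k_z$ of Definition \ref{def:pruning}, and with $\ell_x=\log_2(h/\tau_j)\ge1$ for a row $x\in I_j$. Then $\cP(V_h)$ consists of the pairs of $\cP$ inside $V_h$ with $h/2<a_{xy}\le h$. In particular it contains $F_h$. Put
\[
\Theta=\sum_{(x,y)\in F_h}\ell_x\ge|F_h|\,.
\]

We bound the cost of $V_h$ in terms of $\Theta$. Every $z\in V_h$ has degree at least $\kappa(k_z+1)$ in $F_h$, whence
\[
\sum_{z\in V_h}(k_z+1)\le\frac{2\Theta}\kappa\,,\qquad\sum_{\text{rows }x\in V_h}\ell_x\le\frac\Theta\kappa\,.
\]
For the entropy, set $R_i=(h/\tau_i)\vee1$. The inequality $\log(\ee w)\le w$ gives
\[
s_i\log\frac{\ee\,2^i}{s_i}\le2s_i\log R_i+\frac{2^i}{R_i^2}\,.
\]
Let $z\in V_h\cap I_i$, and let $(x,y)\in F_h\cap\cP_j$ be an edge at $z$. Then $j\ge i$, so $\tau_j\le\tau_i$ and $\log R_i\le\ell_x$. There are at least $\kappa$ such edges at $z$, and therefore $\sum_is_i\log R_i\le2\Theta/\kappa$. Altogether,
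\[
\cost(V_h)\le\frac{7\Theta}\kappa+\sum_i\frac{2^i}{R_i^2}\,.
\]
The left-hand side of \eqref{eq:labelled} is at least $\Theta\log2\ge2\Theta/3$, while $7(K+2)/\kappa=1/3$. We conclude that
\begin{equation}\label{eq:level}
\frac13\,h|F_h|\le\sum_{(x,y)\in\cP(V_h)}h\,2^{\ell_x}q_{xy}+(K+2)\sum_i\frac{2^ih}{R_i^2}\,.
\end{equation}

It remains to sum \eqref{eq:level} over $h$. For $(x,y)\in\cP(V_h)\cap\cP_j$ we have $h2^{\ell_x}=h^2/\tau_j\le4a_{xy}^2/\tau_j$, and each pair occurs at no more than one level. By \eqref{eq:budget1}, the first terms add up to at most
\[
\sum_{j\in\cJ}\frac4{\tau_j}\sum_{(x,y)\in\cP_j}q_{xy}a_{xy}^2\le\sum_{j\in\cJ}\frac{32}{b_j}\Bigl(\sum_{x\in I_j}\omega_x\Bigr)\Bigl(\sum_{y\in U}D_{yj}\frac{\omega_y}{d_y}\Bigr)\le32\sum_jb_j\,.
\]
For the second terms, $2^ih/R_i^2=b_i\min(h/\tau_i,\tau_i/h)$, whose sum over $h\in2^{\Z}$ is $3b_i$. The claim now follows from \eqref{eq:budget2}.
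\end{proof}

\section{The norm estimates}

\subsection{The oriented matrix}
For $r=2^{j_0}\ge4$, define the matrix $T$ by
\[
T_{xy}=\frac{X_{xy}}{\sqrt{d_y}}\,\ind_{y<x}\,\ind_{x>r}\,.
\]
Thus each pair is normalized by the degree of its upper endpoint. Let $X^{(r)}$ be obtained from $X$ by keeping only the entries with $x,y\le r$. Then
\begin{equation}\label{eq:split}
X=X^{(r)}+TD^{1/2}+D^{1/2}T^*\,.
\end{equation}

\begin{proposition}\label{prop:T}
For all $K\ge1$ we have $\P(\|T\|>CK)\le r^{-K}$.
\end{proposition}

We first treat the part of $T$ that was set up in Section \ref{sec:pruning}. Let $T^{L,\cJ}$ be obtained from $T$ by keeping only the entries in $\cP$.

\begin{lemma}\label{lem:TL}
For all $L$ and $\cJ$ as in Section \ref{sec:pruning} and all $K\ge1$, we have $\P(\|T^{L,\cJ}\|>C_0K)\le Cr^{-K}$.
\end{lemma}

\begin{proof}
We begin with the small coefficients. Fix $j\in\cJ$ and write $n=2^j$. Let $\cM_j$ be the deterministic set of vectors $m$ of positive integers, indexed by $I_0\cup\dots\cup I_j$, such that
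\begin{equation}\label{eq:M}
\sum_{z\in I_i}m_z\le2^{j-i+1}n\quad(0\le i\le j)\,,\qquad\sum_{y\in U,\,y\le n}\mu_{yj}\frac{m_y}{d_y}\le2n\,.
\end{equation}
There are $\binom Bl$ vectors of $l$ positive integers with sum at most $B$. Since $|I_i|\le2^i$,
\[
|\cM_j|\le\prod_{i\le j}\bigl(2\ee\,4^{j-i}\bigr)^{2^i}\le\ee^{Cn}\,.
\]
For $m\in\cM_j$ put $c_{xy}=\sqrt{m_xm_y/d_y}$. By \eqref{eq:pbound} and \eqref{eq:M},
\begin{equation}\label{eq:variance}
\sum_{\cP_j}p_{xy}c_{xy}^2\le32n\,.
\end{equation}
We use Proposition \ref{prop:bernstein} with $S=I_0\cup\dots\cup I_j$, and take a union bound. With probability at least $1-\ee^{-Kn}$, for all $m\in\cM_j$ and all signs $s_z=\pm1$,
\begin{equation}\label{eq:light}
\sum_{\cP_j}s_xs_yc_{xy}\ind_{c_{xy}\le1}X_{xy}\le CKn\,.
\end{equation}
The failure probabilities for $j\in\cJ$ sum to at most $r^{-K}$. We assume from now on that \eqref{eq:light} holds for all $j\in\cJ$, and that the conclusion of Proposition \ref{prop:critical} holds.

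Let $\bu,\bv$ be unit vectors. By continuity we may suppose that they have no zero entry. Put $w_z=u_z$ for $z\in L$ and $w_z=v_z$ for $z\in U$. Let $\omega$ be the profile with $w_z^2\le\omega_z<2w_z^2$, so that $|\omega|\le4$. Fix $j\in\cJ$, and for $z\le n=2^j$ set
\[
m_z=(\omega_z/\tau_j)\vee1\,.
\]
These are positive integers. By \eqref{eq:local}, \eqref{eq:budget1} and \eqref{eq:budget2} we have $m\in\cM_j$, and also
\begin{equation}\label{eq:Dm}
\sum_{y\in U,\,y\le n}D_{yj}\frac{m_y}{d_y}\le2n\,.
\end{equation}

We have $|w_z|\le\sqrt{\tau_jm_z}$, and a bilinear form attains its maximum over a product of boxes at a corner. Together with \eqref{eq:light} and $|X_{xy}|\le A_{xy}+p_{xy}$, this yields
\[
\sum_{\cP_j}T_{xy}u_xv_y\le\tau_j\max_s\sum_{\cP_j}s_xs_yc_{xy}X_{xy}\le\tau_j\Bigl(CKn+\sum_{\cP_j}(A_{xy}+p_{xy})c_{xy}\ind_{c_{xy}>1}\Bigr)\,.
\]
The terms with $p_{xy}$ contribute at most $32n$ to the bracket, by \eqref{eq:variance}. The edges of $G$ with $c_{xy}>1$ fall into three classes.
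\begin{enumerate}[label=(\alph*)]
\item If $c_{xy}\ge m_x$, then $m_x\le m_y/d_y$, and so $c_{xy}\le m_y/d_y$. By \eqref{eq:Dm}, these edges contribute at most $2n$.
\item If $c_{xy}\ge m_y$, then $m_y\le m_x/d_y$, and so $c_{xy}\le m_x/d_y\le m_x/d_x$. Since $x$ has degree $d_x$, these edges contribute at most $\sum_{x\in I_j}m_x\le2n$.
\item Otherwise $1<c_{xy}<m_x\wedge m_y$. Then $\tau_jm_x=\omega_x$, $\tau_jm_y=\omega_y$ and $\tau_jc_{xy}=a_{xy}$. Thus the edge is critical.
\end{enumerate}
Recall that $\tau_jn=b_j$. Summing over $j\in\cJ$, and using \eqref{eq:budget2} and Proposition \ref{prop:critical}, we obtain
\[
\langle\bu,T^{L,\cJ}\bv\rangle\le CK\sum_jb_j+\sum_{(x,y)\ \mathrm{critical}}a_{xy}\le C_0K\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T}]
Choose $L$ and $\cJ$ at random, independently of $G$. Independent fair coins decide which element of each pair $\{2i-1,2i\}$ lies in $L$, whether $N\in L$ if $N$ is odd, and the parity of $\cJ$. A pair $(x,y)$ with $y<x$ and $x>r$ lies in $\cP$ with probability $1/8$, unless it has the form $(2i,2i-1)$, in which case the probability is $1/4$. The entries of $T$ at these exceptional pairs form a matrix of norm at most $1$. Therefore
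\[
\|T\|\le1+8C_0Z\,,\qquad Z:=\E_{L,\cJ}\|T^{L,\cJ}\|/C_0\,.
\]
Integrating the tail bound of Lemma \ref{lem:TL} gives $\E\,r^{\|T^{L,\cJ}\|/(2C_0)}\le Cr^{1/2}$ for each $L$ and $\cJ$. By Jensen's inequality, $\E\,r^{Z/2}\le Cr^{1/2}$. As $r\ge4$, Markov's inequality finishes the proof.
\end{proof}

\subsection{Spectral concentration}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Increasing $r$ by a factor of at most $2$, we may assume that it is a power of two and at least $4$. In view of \eqref{eq:split} and Proposition \ref{prop:T}, applied with $2K$ in place of $K$, it suffices to show that
\begin{equation}\label{eq:top}
\P\bigl(\|X^{(r)}\|>CK\sqrt r\bigr)\le\ee^{-Kr}\,.
\end{equation}
Let $\bu$ be a unit vector supported in $[r]\cap[N]$, and put $c_{xy}=2\sqrt r\,u_xu_y$ for $y<x$. Then $\sqrt r\,\langle\bu,X\bu\rangle=\sum_ec_eX_e$ and $\sum_ec_e^2\le2r$. The terms with $|c_e|>1$ contribute at most $2r$ in absolute value. By Proposition \ref{prop:bernstein}, the sum of the other terms exceeds $CKr$ in absolute value with probability at most $9^{-r}\ee^{-Kr}$. The unit sphere has a $1/4$-net with at most $9^r$ points, and $\|X^{(r)}\|$ is at most twice the maximum of $|\langle\bu,X\bu\rangle|$ over this net. This proves \eqref{eq:top}.
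\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:relative} with $r=2$ gives $\P(\|X\|>CK\sqrt\Delta)\le2^{-K}$ for all $K\ge1$. This implies the bound on the expectation.

For the second claim we may assume that $\nu\ge1$ and that $N$ is large in terms of $\nu$. If $\Delta\ge N^{1/8}$, we apply Theorem \ref{thm:relative} with $r=\Delta$ and $K=8\nu$.

Suppose instead that $\Delta<N^{1/8}$, and let $r$ be the power of two in $[N^{1/8},2N^{1/8})$. By Proposition \ref{prop:T}, $\|TD^{1/2}\|\le C\nu\sqrt\Delta$ with probability at least $1-N^{-\nu}$. It remains to bound $X^{(r)}$. Let $k=\lceil2\nu\rceil$. Since $J\le\Delta^2$ and $M\ge N$, Lemma \ref{lem:switching} shows that any $l\le k$ given pairs are all edges with probability at most $(2\Delta^2/N)^l$. Hence the restriction of $\E A$ to $[r]$ has norm at most $2r\Delta^2/N\le1$. Moreover, $[r]$ spans $k$ or more edges with probability at most
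\[
(2r^2\Delta^2/N)^k\le8^kN^{-\nu}\,.
\]
Outside this event, $\|X^{(r)}\|\le k+1$. We conclude using \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (i), apply \eqref{eq:relative} with $r=2$ to vectors supported in $\{k,\dots,N\}$, and use the min-max principle.

For (ii), apply \eqref{eq:relative} with $r=\delta\vee2$ and $\bu=D^{-1/2}\bv$. Then $\|\bu\|\le\|\bv\|/\sqrt\delta$ and $\|(D+r)^{1/2}\bu\|\le\sqrt3\,\|\bv\|$.

For (iii), let $\mathbf d=(d_x)_{x\in[N]}$ and $Q=\mathbf d\mathbf d^*/(M-4J)-\E A$. By Lemma \ref{lem:switching}, $Q$ has nonnegative entries. Its row sums are $4Jd_x/(M-4J)\le8Jd_x/M$, so the Schur test gives $\|D^{-1/2}QD^{-1/2}\|\le8J/M$. The vector $D^{-1/2}\mathbf d$ is an eigenvector of $D^{-1/2}AD^{-1/2}$ for the top eigenvalue $1$. On its orthogonal complement, $D^{-1/2}AD^{-1/2}$ coincides with $D^{-1/2}(X-Q)D^{-1/2}$. The claim follows from (ii).
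\end{proof}

\end{document}
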